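# On the nonexistence of explicit rate functions for the empirical measures of nonreversible jump Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Donsker–Varadhan rate function for the empirical measure of a Markov process is defined by a variational problem. For reversible jump processes the problem has an explicit solution, and reversibility has long been regarded as necessary for this. We prove that it is. On a finite state space where every transition can be made in both directions, the rate function can be written using radicals, antiderivatives and entire functions if and only if the process is reversible. On a connected state space with a positive continuous jump density, it is a continuous function of finitely many multiple integrals of the density if and only if the process is reversible. In discrete time even reversibility does not suffice: a lazy reversible chain on a bipartite graph with $n\ge4$ states requires an equation of degree exactly $2^{n-1}$. All three results hold for each individual process, with no genericity assumption.

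## 1. Introduction

Consider a jump Markov process $X(t)$ on a compact metric space $S$, with bounded generator
$$\mathcal Lf(x)=\int_S\big(f(y)-f(x)\big)\,q(x,dy),$$
and write $q(x)=q(x,S)$. Its empirical measure is $\eta_T=T^{-1}\int_0^T\delta_{X(t)}\,dt$. For a probability measure $\mu$ on $S$ put
$$I(\mu)=-\inf_u\int_S\frac{\mathcal Lu}{u}\,d\mu=\int_Sq\,d\mu-\Phi(\mu),\qquad \Phi(\mu)=\inf_u\iint\frac{u(y)}{u(x)}\,q(x,dy)\,\mu(dx).\tag{1.1}$$
Here $u$ ranges over positive measurable functions bounded away from $0$ and $\infty$. Under suitable irreducibility conditions, $\eta_T$ satisfies the large deviation principle with rate function $I$ [1, 6], so the probability that $\eta_T$ is near $\mu$ decays like $e^{-TI(\mu)}$.

Applications, such as the comparison of Monte Carlo algorithms in [8], call for a formula without the infimum. Donsker and Varadhan [6] found one for a class of self-adjoint generators, and Dupuis and Liu [7] treated reversible jump processes. If the process is reversible with respect to $\pi$ and $f=d\mu/d\pi$, then
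$$\Phi(\mu)=\iint f^{1/2}(x)f^{1/2}(y)\,q(x,dy)\,\pi(dx).\tag{1.2}$$
Dupuis and Liu remark that reversibility appears to be necessary for an explicit formula [7, Section 2]. The same view is expressed in [1], and the difficulty of the nonreversible case is discussed in [13]. We know of no precise formulation or proof of this necessity.

The smallest example shows what has to be proved. Take three states on a circle, with rate $a$ clockwise and rate $b$ counterclockwise. If $a=b$, then (1.2) gives
$$\Phi(\mu)=2a\big(\sqrt{\mu_1\mu_2}+\sqrt{\mu_2\mu_3}+\sqrt{\mu_3\mu_1}\big).$$
If $b=0$, the inequality of arithmetic and geometric means gives $\Phi(\mu)=3a(\mu_1\mu_2\mu_3)^{1/3}$. Some hypothesis on one-way transitions is therefore needed. We will see that for every pair of distinct positive rates, however close, computing $\Phi$ amounts to solving an equation of degree six with Galois group $S_6$.

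The aim of this paper is to prove the converse of (1.2). Theorem 3.3 does this on finite state spaces, for all processes whose transitions are two-way. Theorem 3.4 does it on connected state spaces, where arbitrary integrands and an arbitrary continuous outer function are allowed. Theorem 3.5 shows that (1.2) has no counterpart in discrete time, even for lazy Metropolis chains. This explains why work on such chains [14, 15] has to proceed through variational representations.

Throughout, the rates are fixed and only $\mu$ varies. A result for generic rates would not suffice, because the question is precisely which rates are exceptional. Section 7 gives an example in which special rates do produce a formula without reversibility.

Several earlier works are related. The joint rate function of the empirical measure and flow is always explicit, and $I$ is obtained from it by a further minimization [2]. Pemmasani [16] determines what $I$ reveals about a finite generator. The equations we meet on a cycle resemble the Kuramoto equations, for which the root count in Lemma 4.1 appears in [4]. In discrete time the variational problem is a matrix scaling problem, whose algebraic degree is studied in [17]. Esterov [9] treats solvability by radicals for sparse systems with generic coefficients. We take the obstruction to closed forms from Khovanskii [12], and the use of transpositions in monodromy groups from Harris [10]. The recovery of a critical point from the normal to the branch locus is modelled on Kapranov [11].

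Section 2 lists the assumptions. Section 3 says what an explicit formula is and states the results, which are proved in Sections 4, 5 and 6. Section 7 examines the role of the assumptions. Two general lemmas are proved in the Appendix.

## 2. Assumptions

We work in three settings. When $S$ is finite, $q(x,y)$ denotes the rate of jumps from $x$ to $y\ne x$.

**Condition 2.1.** $S$ is finite, the process is irreducible, and $q(x,y)>0$ if and only if $q(y,x)>0$.

**Remark 2.2.** This holds for all irreducible reversible processes and for all processes with strictly positive rates. The positive rates define an undirected graph on $S$. The *affinity* of a closed walk $x_1,\dots,x_m,x_{m+1}=x_1$ is
$$A=\sum_{i=1}^m\log\frac{q(x_i,x_{i+1})}{q(x_{i+1},x_i)}.$$
By Kolmogorov's criterion, the process is reversible exactly when all affinities vanish. A repeated vertex or a chord splits a closed walk into two shorter ones whose affinities add up to $A$. Hence a nonreversible process has an *induced* cycle, of some length $m\ge3$, with $A\neq0$.

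**Condition 2.3.** $S$ is connected and $q(x,dy)=k(x,y)\lambda(dy)$. Here $\lambda$ is a nonatomic probability measure with full support, and $k$ is continuous and strictly positive.

**Remark 2.4.** Suppose that
$$k(x,y)k(y,z)k(z,x)=k(x,z)k(z,y)k(y,x)\quad\text{for all }x,y,z.\tag{2.1}$$
Then, for any fixed $z$, the measure $k(z,x)k(x,z)^{-1}\lambda(dx)$ satisfies detailed balance. Thus (2.1) fails for every nonreversible process.

The third setting is a discrete time chain with transition matrix $P$. Its rate function is [6]
$$I_P(\mu)=\sup_{u>0}\sum_x\mu_x\log\frac{u_x}{(Pu)_x}.\tag{2.2}$$

**Condition 2.5.** $S$ is finite, $P$ is irreducible, and $P(x,y)>0$ if and only if $P(y,x)>0$. Moreover $P(x,x)\ge1/2$ for all $x$, with strict inequality for some $x$.

**Remark 2.6.** The lazy version of any irreducible Metropolis chain that sometimes rejects satisfies this condition. Loops are ignored when we speak of the graph of $P$.

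## 3. Explicit formulas and reversibility

### 3.1. Definition of an explicit formula

When $S$ is finite, we use (1.1) and (2.2) to define $I$ and $I_P$ on all of $[0,\infty)^S$. Both are homogeneous of degree one, so a formula on the simplex yields one on the orthant.

**Definition 3.1.** A real analytic function $f$ on $(0,\infty)^n$ has a *closed form of order $d$* if the following holds on some ball in $\mathbb C^n$ centred in $(0,\infty)^n$. There are meromorphic functions $t_1,\dots,t_r$ such that $f\in K_r$, where $K_i=\mathbb C(x_1,\dots,x_n,t_1,\dots,t_i)$, and each $t_i$ is of one of three kinds:

(a) all first partial derivatives of $t_i$ belong to $K_{i-1}$;

(b) $t_i=\psi(s_1,\dots,s_j)$, where $\psi$ is entire on $\mathbb C^j$ and $s_1,\dots,s_j\in K_{i-1}$ are holomorphic;

(c) $t_i$ is algebraic of degree at most $d$ over $K_{i-1}$.

A *closed form* means a closed form of order $1$.

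Closed forms may contain radicals, arbitrary powers, exponentials, logarithms and iterated indefinite integrals. They may also contain the gamma, theta and elliptic functions, or any other function meromorphic in the plane. A closed form of order $d$ may in addition use roots of equations of degree at most $d$. Orders $1$ to $4$ give the same class.

On a continuous state space we use a definition modelled on (1.2). Call $\theta$ a *simple density* if it is measurable, takes finitely many values, all positive, and has $\int\theta\,d\lambda=1$. A *multiple integral* of $\theta$ is a functional
$$\mathcal M(\theta)=\int_{S^r}G\big(x_1,\dots,x_r;\theta(x_1),\dots,\theta(x_r)\big)\,\lambda(dx_1)\cdots\lambda(dx_r),$$
where $G(\,\cdot\,;a)$ is real and integrable for each $a\in(0,\infty)^r$. No regularity in $a$ is required.

**Definition 3.2.** $I$ has an *integral formula* if there are multiple integrals $\mathcal M_1,\dots,\mathcal M_j$ and a continuous $\Psi:\mathbb R^j\to\mathbb R$ such that
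$$I(\theta\lambda)=\Psi\big(\mathcal M_1(\theta),\dots,\mathcal M_j(\theta)\big)\quad\text{for all simple densities }\theta.$$

In both definitions the formula may depend on the process in any way. For instance, it may involve the invariant distribution or the Green function.

### 3.2. Necessity of reversibility

Define
$$D(m)=m\binom{m-1}{(m-1)/2}\ \text{ for odd }m\ge3,\qquad D(4)=5,\qquad D(m)=D(m-3)\ \text{ for even }m\ge6.$$
Thus $D(3)=6$, $D(5)=30$ and $D(7)=140$, and $D(m)\ge5$ for all $m$.

**Theorem 3.3.** *Assume Condition 2.1. Then $I$ has a closed form if and only if the process is reversible.*

*More precisely, if some induced cycle of length $m$ has nonzero affinity, then $I$ has no closed form of order less than $D(m)$. If $m$ is odd and the cycle is the whole graph, then $I$ has a closed form of order $D(m)$.*

**Theorem 3.4.** *Assume Condition 2.3. Then $I$ has an integral formula if and only if the process is reversible.*

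**Theorem 3.5.** *Assume Condition 2.5. Let $B$ be a set of $n\ge4$ states that induces a connected bipartite graph. Suppose that $\pi_xP(x,y)=\pi_yP(y,x)$ on $B\times B$ for some positive weights $\pi_x$. Then $I_P$ has no closed form of order less than $2^{n-1}$. If $B=S$, it has a closed form of order $2^{n-1}$.*

In Theorem 3.5 a shortest path with at least three edges can always serve as $B$. So whether or not the chain is reversible, a graph of diameter $l\ge3$ rules out closed forms of order less than $2^l$.

The proofs for finite $S$ use Galois groups, and we collect the facts needed. A *Nash function* is a real analytic function on $(0,\infty)^n$ that is algebraic over $\mathbb C(x)=\mathbb C(x_1,\dots,x_n)$. Every analytic semialgebraic function is of this kind [3, Chapter 8].

For a finite group $G$, let $\operatorname{alt}(G)$ be the largest $d\ge5$ such that the alternating group $A_d$ is a quotient of a subgroup of $G$. Set $\operatorname{alt}(G)=0$ if there is no such $d$. This number cannot increase on passing to a subgroup. Since $A_d$ is simple,
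$$\operatorname{alt}(G)=\max\{\operatorname{alt}(N),\operatorname{alt}(G/N)\}\quad\text{for every normal subgroup }N.\tag{3.1}$$
For a Nash function $f$, let $\operatorname{alt}(f)$ be this number for the Galois group of its minimal polynomial over $\mathbb C(x)$. If $G$ is the group of the Galois closure of $\mathbb C(x,f_1,\dots,f_l)$, then $G$ embeds in the product of the groups of the $f_i$ and maps onto each. Hence
$$\operatorname{alt}(G)=\max_i\operatorname{alt}(f_i).\tag{3.2}$$

The next two lemmas are proved in the Appendix. The first is a version of a theorem of Khovanskii [12].

**Lemma 3.6.** *If a Nash function $f$ has a closed form of order $d$, then $\operatorname{alt}(f)\le d$.*

**Lemma 3.7.** *Let $f,f_1,\dots,f_l$ and $g$ be Nash functions.*

(a) *If a positive integer power of $g$ is a rational function of the variables, the $f_i$ and their partial derivatives, then $\operatorname{alt}(g)\le\max_i\operatorname{alt}(f_i)$.*

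(b) *If $x_1(y),\dots,x_n(y)$ are monomials with positive coefficients and linearly independent rational exponent vectors, then $\operatorname{alt}(f\circ x)=\operatorname{alt}(f)$.*

(c) *If $f(x,\varepsilon)\to g(x)$ for each $x$ as $\varepsilon\downarrow a\ge0$, then $\operatorname{alt}(g)\le\operatorname{alt}(f)$. In particular, fixing the value of a variable does not increase $\operatorname{alt}$.*

Let $p:Y\to Z$ be a proper regular map with finite fibres between smooth irreducible complex varieties of equal dimension. Let $\Delta$ be its set of critical values. Over $Z\setminus\Delta$ the map is a connected covering, and its monodromy group is the Galois group of the corresponding extension of function fields [10].

**Lemma 3.8.** *$\Delta$ is a hypersurface or is empty. Let $s$ be a general point of a component of $\Delta$. Then $p^{-1}(s)$ avoids any prescribed algebraic subset of $Y$ of codimension at least two. At every critical point $y\in p^{-1}(s)$, the image of $dp_y$ is the tangent hyperplane $T_s\Delta$.*

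*Proof.* The critical set is locally the zero set of the Jacobian, and a finite map preserves dimension. This gives the first two statements. By generic smoothness, the critical set maps locally isomorphically onto $\Delta$ at each of its points over $s$. So the image of $dp_y$ contains $T_s\Delta$, and it is not the whole tangent space. ∎

## 4. Proof for a finite state space

As a function of $\log u$ modulo constants, $\sum\mu_xq(x,y)u_y/u_x$ is coercive and has positive definite Hessian. Its minimizer, normalized at one state, is therefore unique and analytic in $\mu\in(0,\infty)^S$. The minimizing $u$ is also semialgebraic. Thus $u$, $\Phi$ and $I$ are Nash functions, and $\operatorname{alt}(I)=\operatorname{alt}(\Phi)$.

### 4.1. Reduction to a cycle

Let $B=\{1,\dots,m\}$ be an induced cycle with affinity $A\ne0$, with indices taken modulo $m$. Let $\Phi_B$ be defined like $\Phi$, using only the states in $B$. For $\mu\in(0,\infty)^B$ and $\nu\in(0,\infty)^{S\setminus B}$,
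$$\Phi_B(\mu)\le\Phi(\mu,\varepsilon\nu)\le\Phi_B(\mu)+O(\sqrt\varepsilon).$$
The first inequality comes from dropping terms. For the second, extend the minimizer on $B$ by the value $\sqrt\varepsilon$. Parts (b) and (c) of Lemma 3.7 now give
$$\operatorname{alt}(I)\ge\operatorname{alt}(\Phi_B).\tag{4.1}$$

Put $c_i=\big(\mu_i\mu_{i+1}q(i,i+1)q(i+1,i)\big)^{1/2}$, and define $\varphi_i$ by $c_ie^{\varphi_i}=\mu_iq(i,i+1)u_{i+1}/u_i$. The two terms belonging to the edge $\{i,i+1\}$ add up to $2c_i\cosh\varphi_i$. The only constraint on the $\varphi_i$ is that their sum is $A/2$. Hence
$$\Phi_B(\mu)=H_m(c),\qquad H_m(c)=\min\Big\{\sum_{i=1}^m2c_i\cosh\varphi_i:\ \sum_{i=1}^m\varphi_i=A/2\Big\}.\tag{4.2}$$

### 4.2. The case of odd $m$

For odd $m$ the substitution $\mu\mapsto c$ has an invertible exponent matrix, so $\operatorname{alt}(\Phi_B)=\operatorname{alt}(H_m)$. Let $R=e^{A/2}$, so that $R>0$ and $R\ne1$. Put $s_i=1/c_i$ and $z_i=e^{\varphi_i}$. At the minimizer in (4.2) there is a Lagrange multiplier $J$ with
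$$z_i^2-s_iJz_i-1=0\quad(1\le i\le m),\qquad z_1\cdots z_m=R.\tag{4.3}$$
Every complex solution of (4.3) has $J\ne0$, since otherwise all $z_i$ would be $\pm1$. For $s$ in the torus $Z=(\mathbb C^*)^m$, the solutions therefore form the fibre of the map
$$p:Y\to Z,\qquad p_i(z,J)=\frac{z_i-z_i^{-1}}{J},$$
where
$$Y=\{(z,J)\in(\mathbb C^*)^{m+1}:\ z_1\cdots z_m=R,\ z_i^2\neq1\text{ for all }i\}.$$
The variety $Y$ is smooth and irreducible, of dimension $m$.

**Lemma 4.1.** *The map $p$ is proper, has degree $D(m)$, and has the full symmetric group as its monodromy group.*

*Proof. Step 1: the degree.* As $J\to\infty$, the two roots of each quadratic in (4.3) have moduli of order $|J|$ and $|J|^{-1}$. This holds uniformly for $s$ in compact subsets of $Z$. If $j$ large roots are chosen, the product $z_1\cdots z_m$ has order $|J|^{2j-m}$, and $2j-m\ne0$. So $J$ stays bounded on the solutions, and $p$ is proper.

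The number of solutions, with multiplicity, is the degree in $J$ of the product of $z_1\cdots z_m-R$ over all $2^m$ choices of roots. This degree is
$$\sum_{j>m/2}\binom mj(2j-m)=m\sum_{j>m/2}\left[\binom{m-1}{j-1}-\binom{m-1}{j}\right]=D(m).$$

*Step 2: the critical points.* Write $z_i=e^{\varphi_i}$ locally. On $Y$ we have
$$d\log s_i=\coth\varphi_i\,d\varphi_i-d\log J,\qquad\sum_id\varphi_i=0.$$
A nonzero covector $\sum\eta_i\,d\log s_i$ annihilates the image of $dp$ if and only if $\sum\eta_i=0$ and $\eta_i\coth\varphi_i$ is independent of $i$. If the common value is zero, at least two of the $\cosh\varphi_i$ vanish, and this happens in codimension two.

Let $s$ be a general point of a component of $\Delta$. By Lemma 3.8, every critical point over $s$ has all $\cosh\varphi_i\ne0$. With $t_i=\tanh\varphi_i$, it satisfies $\sum t_i=0$, and the conormal of $\Delta$ at $s$ is $\sum t_i\,d\log s_i$.

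Suppose that $(z,J)$ and $(z',J')$ are two such critical points. The vectors $(\sinh\varphi_i)$ and $(\sinh\varphi_i')$ are proportional, because both are proportional to $s$. The vectors $(t_i)$ and $(t'_i)$ are proportional, because both give the conormal. So there are constants $\alpha,\gamma$ with
$$\sinh\varphi_i'=\alpha\sinh\varphi_i,\qquad\cosh\varphi'_i=\gamma\cosh\varphi_i.$$
It follows that $(\gamma^2-\alpha^2)\sinh^2\varphi_i=1-\gamma^2$ for all $i$.

The $s_i^2$ are not all equal, since that condition has codimension $m-1\ge2$. Hence $\alpha^2=\gamma^2=1$, and $z'$ is one of $z,z^{-1},-z,-z^{-1}$. The coordinates of these four points have products $R,R^{-1},-R,-R^{-1}$. Only the first is allowed, so there is exactly one critical point over $s$.

We next check that this point has multiplicity two. Near it, each $\varphi_i$ is an analytic function of $s_iJ$, and the fibre is given by $\sum\varphi_i=\text{const}$. The first two derivatives of $\sum\varphi_i$ with respect to $\log J$ are $\sum t_i$ and $\sum(t_i-t_i^3)$. A point of higher multiplicity would therefore satisfy
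$$\sum t_i=0,\qquad\sum t_i^3=0,\qquad\prod(1+t_i)=R^2\prod(1-t_i).$$
The first two equations define a cone of dimension $m-2$. Each of its components contains the origin, where the third equation fails. So the solutions $t$ form a set of dimension at most $m-3$. The corresponding subset of $Y$ has codimension at least two, and the fibre over $s$ avoids it. Thus a small loop around $\Delta$ at $s$ acts as a transposition.

*Step 3: the group.* Let $G$ be the monodromy group and $N$ the normal subgroup generated by these transpositions. The small loops normally generate the kernel of $\pi_1(Z\setminus\Delta)\to\pi_1(Z)$. So the action on the set of $N$-orbits factors through $\pi_1(Z)=\mathbb Z^m$.

If there were more than one orbit, the covering would factor through a connected covering of $Z$ of some prime degree $l$. Such a covering is obtained by extracting the $l$th root of a monomial $s_1^{a_1}\cdots s_m^{a_m}$, with some $a_i$ not divisible by $l$. That root would be single valued on $p^{-1}(Z\setminus\Delta)$. But on the variety $\{z_1\cdots z_m=R\}\times\mathbb C^*$ the monomial has order exactly $a_i$ along $\{z_i=1\}$. This is a contradiction.

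Hence $N$ is transitive. A transitive group generated by transpositions is the full symmetric group. ∎

The minimizer in (4.2) is a local section of $p$, and $J=c_1(z_1-z_1^{-1})$. By Lemma 4.1 and (3.2), some $z_i$ has $\operatorname{alt}(z_i)=D(m)$. The envelope theorem gives $\partial_iH_m=z_i+z_i^{-1}$, so
$$(2z_i-\partial_iH_m)^2=(\partial_iH_m)^2-4.$$
Two applications of Lemma 3.7(a) yield
$$\operatorname{alt}(H_m)\ge D(m)\qquad(m\text{ odd}).\tag{4.4}$$

### 4.3. The case of even $m\ge6$

For even $m$, the ratio $c_1c_3\cdots c_{m-1}/(c_2c_4\cdots c_m)$ is fixed by the rates, so the $c_i$ are not independent. We remove this constraint by contracting three edges.

Replace $\mu_2,\mu_3$ by $\mu_2/\varepsilon,\mu_3/\varepsilon$. As $\varepsilon\downarrow0$, the weights $c_1,c_2,c_3$ tend to infinity and the others do not change. In (4.2) this forces $\varphi_1,\varphi_2,\varphi_3$ to zero, and
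$$\Phi_B-2(c_1+c_2+c_3)\longrightarrow H_{m-3}(c_4,\dots,c_m).$$
The edges $4,\dots,m$ form a path, so $c_4,\dots,c_m$ have independent exponent vectors. Lemma 3.7 and (4.4) give $\operatorname{alt}(\Phi_B)\ge D(m-3)=D(m)$.

### 4.4. The case $m=4$

Here the degree of the problem depends on the rates. We find a line of values of $\mu$ on which it always equals five. For $j=1,3$ put
$$a_j=\frac{q(j,2)}{q(j,4)},\qquad b_j=\frac{q(4,j)}{q(2,j)},\qquad\kappa_j=q(j,4)q(2,j).$$
Then $a_1b_1/(a_3b_3)=e^A\ne1$. Take $\mu=(1/\kappa_1,\,1,\,\alpha/\kappa_3,\,\beta)$ and $t=u_4/u_2$. Minimizing over $u_1$ and $u_3$ first gives
$$\Phi_B(\mu)=2\min_{t>0}\Big(\sqrt{h_1(t)}+\sqrt{\alpha h_3(t)}\Big),\qquad h_j(t)=\frac{(t+a_j)(t+\beta b_j)}t.\tag{4.5}$$

We can fix $\beta$ so that $h_j(t)=(t+w)(t+v_j)/t$ with $w,v_1,v_3$ positive and distinct:

- If $a_1=a_3$, then $b_1\neq b_3$. Take $w=a_1$, $v_j=\beta b_j$ and $\beta$ generic.
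- If $b_1=b_3$, then $a_1\ne a_3$. Take $w=\beta b_1$, $v_j=a_j$ and $\beta$ generic.
- Otherwise take $\beta=a_1/b_3$, $w=a_1$, $v_1=a_1b_1/b_3$ and $v_3=a_3$.

Let $f(\alpha)$ be the resulting function in (4.5), and let $r_j=\sqrt{wv_j}$. The minimizer $t(\alpha)$ satisfies
$$\rho(t)=\alpha,\qquad\rho(t)=\frac{(t^2-r_1^2)^2(t+v_3)}{(t^2-r_3^2)^2(t+v_1)}.\tag{4.6}$$
It also satisfies $h_3(t)=\alpha f'(\alpha)^2$, which is a quadratic equation in $t$. By Lemma 3.7,
$$\operatorname{alt}(t)\le\operatorname{alt}(f)\le\operatorname{alt}(\Phi_B).$$
The numerator and denominator of $\rho$ are coprime because $w,v_1,v_3$ are distinct. Hence (4.6) is an irreducible quintic over $\mathbb C(\alpha)$.

**Lemma 4.2.** *For all $\alpha$ in some real interval, (4.6) has five distinct roots, exactly three of them real.*

*Proof.* Exchanging the indices $1$ and $3$ replaces $\rho$ by $1/\rho$, so assume $v_1<v_3$. Then $r_1<r_3$. Apart from its zeros and poles, $\rho$ is negative on $(-v_3,-v_1)$ and positive on the rest of the real projective line.

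Suppose that $v_1<r_1\le v_3$, and let $\alpha>0$ be small. There are two real roots near $r_1$. If $r_1<v_3$, there are two nonreal roots near $-r_1$ and one real root near $-v_3$. If $r_1=v_3$, the triple zero of $\rho$ gives one real root and two nonreal ones. If instead $v_1\le r_3<v_3$, the same argument applies at the poles, with $\alpha$ large.

Two possibilities remain, according as $w<v_1$ or $w>v_1$. In each, $\rho$ is positive on the four disjoint arcs listed below.

| Case | Arc joining two zeros | Arcs joining a zero and a pole |
|---|---|---|
| $r_3<v_1$ | $(-r_1,r_1)$ | $(-r_3,-r_1)$, $(r_1,r_3)$, and from $r_3$ through $\infty$ to $-v_3$ |
| $r_1>v_3$ | $(-r_1,-v_3)$ | $(-r_3,-r_1)$, $(r_1,r_3)$, $(-v_1,r_1)$ |

Let $\alpha_0$ be the maximum of $\rho$ on the first arc. This value is taken with multiplicity at least two there, and at least once on each of the other three arcs. That accounts for all five roots, so the first is a double root and the others are simple. When $\alpha$ increases slightly past $\alpha_0$, the double root becomes a nonreal pair and the other three stay real. ∎

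By Lemma 4.2, complex conjugation gives a transposition in the Galois group of (4.6) over $\mathbb R(\alpha)$. A transitive subgroup of $S_5$ containing a transposition is $S_5$. The group over $\mathbb C(\alpha)$ has index at most two in it, and so contains $A_5$. Therefore $\operatorname{alt}(\Phi_B)\ge5=D(4)$.

### 4.5. Combining the cases

By (4.1) and the three preceding subsections, $\operatorname{alt}(I)\ge D(m)$. Lemma 3.6 then excludes closed forms of order less than $D(m)$. By Remark 2.2 this applies to every nonreversible process. For a reversible process, (1.2) is a closed form.

Finally, let $m$ be odd and $B=S$. By Lemma 4.1, $\Phi=\sum c_i(z_i+z_i^{-1})$ has degree at most $D(m)$ over $\mathbb C(c)$. So $I$ has a closed form of order $D(m)$. This proves Theorem 3.3. ∎

## 5. Proof for a connected state space

For a finite measure $\gamma$ on $S$ let
$$\Lambda(\gamma)=\inf_v\iint k(x,y)\frac{v(y)}{v(x)}\,\gamma(dx)\gamma(dy),$$
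where $v$ ranges over the same class as $u$ in (1.1). The substitution $u=\theta^{1/2}v$ shows that, for simple densities,
$$I(\theta\lambda)=\int q\theta\,d\lambda-\Lambda(\theta^{1/2}\lambda).\tag{5.1}$$
In the reversible case, (1.2) says that $\Lambda(\theta^{1/2}\lambda)=\iint\sqrt{k(x,y)k(y,x)\theta(x)\theta(y)}\,\lambda(dx)\lambda(dy)$. This gives an integral formula. It remains to prove the converse.

For a positive matrix $(k_{il})$ and $g\in[0,\infty)^n$, let
$$F(g)=\min_{v>0}\sum_{i,l}k_{il}\,g_ig_l\,v_l/v_i.$$
As in Section 4, $F$ is analytic on the open orthant. There the optimality conditions and the envelope theorem give
$$v_i^2=\frac{a_i}{b_i},\qquad\partial_iF=2\sqrt{a_ib_i},\qquad\text{where }\ a_i=\sum_lk_{il}g_lv_l,\quad b_i=\sum_l\frac{k_{li}g_l}{v_l}.\tag{5.2}$$
In particular $v_i/v_l\le\max k/\min k$. If $g$ has zero entries, the same bound holds on its support. So the minimum can always be taken over a fixed compact set, and $F$ is continuous on the closed orthant.

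**Lemma 5.1.** *$\Lambda$ is continuous under weak convergence.*

*Proof.* Fix $\gamma$ and $\delta>0$. Partition $S$ into finitely many $\gamma$-continuity sets $E_i$ such that $k$ is within a factor $e^{\pm\delta}$ of a constant $k_{il}$ on $E_i\times E_l$. Replacing $k$ by this step kernel changes $\Lambda$ by at most the same factor.

For the step kernel, replacing $v$ by its average on each $E_i$ does not increase the integral, by Jensen's inequality. So the step kernel gives the value $F(\gamma'(E_1),\gamma'(E_2),\dots)$ at any measure $\gamma'$, and this is continuous at $\gamma$. Now let $\delta\downarrow0$. ∎

The next lemma turns an integral formula into a differential equation for $F$.

**Lemma 5.2.** *Suppose that $I$ has an integral formula with $j$ multiple integrals. Let $x_1,\dots,x_n$ be distinct points, where $n=j+3$, and put $k_{il}=k(x_i,x_l)$. Then there are polynomials $V_3,\dots,V_n$, not all zero, such that*
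$$\sum_{i=3}^nV_i(g)\,\partial_iF(g)=0\quad\text{on }(0,\infty)^n.\tag{5.3}$$

*Proof.* Let $r$ bound the number of variables in the multiple integrals. For small $\varepsilon$, choose disjoint sets $B_i$ with $\lambda(B_i)=\varepsilon$ that shrink to $x_i$ as $\varepsilon\downarrow0$. Let $B_0$ be the rest of $S$, and define $c$ by $\varepsilon^2\lambda(B_0)+nc\varepsilon=1$.

Since $\lambda$ is nonatomic, there is a function $U:S\to[0,1)$ that is uniformly distributed on each $B_i$, $i\ge1$. Given $g\in(4/5,1)^n$, divide $[0,1)$, for each $i$, into three intervals of lengths
$$4(1-g_i),\qquad5g_i-4,\qquad1-g_i.$$
On $B_i$, let $\theta_N$ equal $c/4$, $c$ or $4c$ according to which of these intervals contains the fractional part of $NU$. On $B_0$, let $\theta_N=\varepsilon^2$. On $B_i$ the mean of $\theta_N$ is $c$, and the mean of $\theta_N^{1/2}$ is $\sqrt c\,g_i$. In particular $\theta_N$ is a simple density.

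As $N\to\infty$, the indicators of the three level sets converge weak-$*$ in $L^\infty(B_i)$ to the three lengths. Their tensor products converge in the same way. Therefore $\mathcal M_l(\theta_N)$ converges to a polynomial $P_l^\varepsilon(g)$ of degree at most $r$. The limit of $\int q\theta_N\,d\lambda$ does not depend on $g$. By (5.1), Lemma 5.1 and the continuity of $\Psi$, the function
$$F_\varepsilon(g)=\Lambda\Big(c^{-1/2}\lambda|_{B_0}+\sum_{i=1}^ng_i\,\varepsilon^{-1}\lambda|_{B_i}\Big)$$
depends on $g$ only through $P^\varepsilon_1(g),\dots,P^\varepsilon_j(g)$. Here we have also used that $\Lambda$ is homogeneous of degree two.

The matrix $(\partial_iP^\varepsilon_l)$, with $1\le l\le j$ and $3\le i\le n$, has $j$ rows and $j+1$ columns. By Cramer's rule it has a nonzero polynomial null vector $(V^\varepsilon_3,\dots,V^\varepsilon_n)$ of degree at most $jr$. Normalize its coefficients to have norm one. Then $F_\varepsilon$ is constant along the integral curves of $V^\varepsilon=\sum_{i\ge3}V_i^\varepsilon\partial_i$ in the cube $(4/5,1)^n$.

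Along a sequence $\varepsilon\downarrow0$, the fields $V^\varepsilon$ converge to a nonzero polynomial field $V$, and their integral curves converge locally. Since $c\to\infty$, Lemma 5.1 gives $F_\varepsilon(g^\varepsilon)\to F(g)$ whenever $g^\varepsilon\to g$. So $F$ is constant along the integral curves of $V$. This is (5.3) on the cube, and analyticity extends it to the orthant. ∎

*Proof of Theorem 3.4.* Suppose that the process is not reversible, and that $I$ has an integral formula with $j$ multiple integrals. Choose $x_1,x_2$ such that (2.1) fails for $(x_1,x_2,z)$ for some $z$. Let $\bar v=\big(k(x_2,x_1)/k(x_1,x_2)\big)^{1/2}$, and set
$$\alpha(z)=\bar v\,\frac{k(z,x_2)}{k(z,x_1)},\qquad\beta(z)=\frac{1}{\bar v}\,\frac{k(x_2,z)}{k(x_1,z)}.$$
The quotient $\alpha(z)/\beta(z)$ is the ratio of the two sides of (2.1) for this triple. It is continuous, equals $1$ at $x_1$ and $x_2$, and is not constant. Since $S$ is connected, there are points $x_3,\dots,x_{j+3}$ at which it takes distinct values, all strictly on the same side of $1$. Write $\alpha_i=\alpha(x_i)$ and $\beta_i=\beta(x_i)$. Then $\alpha_i\ne\beta_i$, and the unordered pairs $\{\alpha_i,\beta_i\}$ are distinct.

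Apply Lemma 5.2 to these points. Put $g_i=\tau h_i$ for $i\ge3$, and let $\tau\downarrow0$. With the normalization $v_1=1$, the minimizer stays in a compact set, and the equation $a_1=b_1$ in (5.2) shows that $v_2\to\bar v$. Hence
$$\partial_iF\longrightarrow2\sqrt{k_{i1}k_{1i}}\,\sqrt{(g_1+\alpha_ig_2)(g_1+\beta_ig_2)},\qquad i\ge3.$$
Divide (5.3) by the highest power of $\tau$ that divides all the $V_i(g_1,g_2,\tau h)$, and pass to the limit. For generic fixed $g_2$ and $h$, we obtain a nontrivial linear relation over $\mathbb C(g_1)$ among the functions
$$\sqrt{(g_1+\alpha_ig_2)(g_1+\beta_ig_2)},\qquad3\le i\le j+3.$$
These are square roots of distinct monic squarefree polynomials in $g_1$. They transform by distinct characters under monodromy, so they are linearly independent over $\mathbb C(g_1)$. This contradiction proves the theorem. ∎

## 6. Proof in discrete time

### 6.1. Reduction to a quadratic map

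Under Condition 2.5, the negative of the objective in (2.2) is coercive in $\log u$ modulo constants and has positive definite Hessian. As in Section 4, the normalized maximizer is a Nash function of $\mu$. By the envelope theorem, so is
$$E_x=\exp(\partial I_P/\partial\mu_x)=u_x/(Pu)_x.$$
A derivative of a closed form of order $d$ is again one, by induction along the tower in Definition 3.1. So if $I_P$ has a closed form of order $d$, Lemma 3.6 gives
$$\operatorname{alt}(E_x)\le d\quad\text{for all }x.\tag{6.1}$$

Let $K_{xy}=\pi_xP(x,y)$ for $x,y\in B$. This matrix is symmetric, irreducible and diagonally dominant, with strict dominance in at least one row. Hence it is positive definite. For $\mu\in(0,\infty)^B$, minimizing $\frac12w^TKw-\sum\mu_x\log w_x$ shows that
$$w_x(Kw)_x=\mu_x,\qquad x\in B,\tag{6.2}$$
has a unique positive solution $w$, and that $w$ is a Nash function.

To compute $I_P(\mu,0)$, let $u$ tend to zero outside $B$. The remaining objective is concave in $\log u$, and (6.2) says that $u=w$ is a critical point. Thus
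$$I_P(\mu,0)=\sum_{x\in B}\mu_x\log\frac{\pi_xw_x^2}{\mu_x},\qquad\frac{\partial}{\partial\mu_x}I_P(\mu,0)=\log\frac{\pi_xw_x^2}{\mu_x}.\tag{6.3}$$
Since $I_P$ is finite, subadditive, homogeneous and lower semicontinuous, $I_P(\mu,\varepsilon\nu)\to I_P(\mu,0)$ as $\varepsilon\downarrow0$. These are differentiable convex functions of $\mu$, so their gradients converge as well. Hence $E_x(\mu,\varepsilon\nu)\to\pi_xw_x^2/\mu_x$, and Lemma 3.7 gives
$$\operatorname{alt}(w_x)\le\operatorname{alt}(E_x).\tag{6.4}$$

Changing the sign of $w$ on one side of the bipartition replaces $K$ in (6.2) by a matrix $M$ that is symmetric, positive definite and irreducible, with nonpositive off-diagonal entries. Call such matrices *admissible*. With $\circ$ denoting the entrywise product, let
$$p_M:\mathbb C^n\to\mathbb C^n,\qquad p_M(w)=w\circ Mw.$$
If $p_M(w)=0$, then $\bar w^TMw=0$, and so $w=0$. By homogeneity and Bézout's theorem, $p_M$ is proper of degree $2^n$. A regular fibre consists of $2^{n-1}$ pairs $\pm w$. Let $G_M$ be the monodromy group acting on these pairs. It is transitive.

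### 6.2. The monodromy group

Call $(w,\xi)$ a *positive pair* if both vectors are strictly positive and $\xi\circ Mw+w\circ M\xi=0$. The equation says that $\xi$ lies in the kernel of $dp_M$ at $w$.

We use the following form of the Perron–Frobenius theorem. An irreducible symmetric matrix with nonpositive off-diagonal entries has a positive null vector if and only if it is positive semidefinite and singular. In that case its kernel is a line.

**Lemma 6.1.** *Let $M$ be admissible and $n\ge2$. Then a positive pair exists. For every positive pair $(w,\xi)$, the map $p_M$ is two-to-one near $w$. Over regular values near $p_M(w)$, the transposition of the corresponding two pairs belongs to $G_M$.*

*Proof.* Let $Q_\eta$ be the matrix with entries $(\eta_x+\eta_y)M_{xy}$. Then $\eta\cdot p_M(w)=\frac12w^TQ_\eta w$. So $\eta$ annihilates the image of $dp_M$ at $w$ if and only if $Q_\eta w=0$. Also, for $\xi=\eta\circ w$,
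$$\xi\circ Mw+w\circ M\xi=w\circ Q_\eta w.\tag{6.5}$$

The matrix $Q_\eta$ is positive definite for $\eta=(1,\dots,1)$. It is indefinite if $\eta_x/\eta_y$ is large for some $x\ne y$ with $M_{xy}\neq0$. So it is positive semidefinite and singular for some $\eta>0$. Its positive null vector $w$ gives the positive pair $(w,\eta\circ w)$.

Now let $(w,\xi)$ be any positive pair, and put $\eta_x=\xi_x/w_x$. The vector $\eta$ is not constant, because $Mw\ne0$. By (6.5) and Perron–Frobenius, $Q_\eta$ is positive semidefinite with kernel spanned by $w$. In particular $\xi^TQ_\eta\xi>0$.

The differential at $w$ is $\operatorname{diag}(w)\big(M+\operatorname{diag}((Mw)_x/w_x)\big)$. By Perron–Frobenius again, its kernel is spanned by $\xi$. Since $\eta\cdot d^2p_M(\xi,\xi)=\xi^TQ_\eta\xi\ne0$, the Morse lemma with parameters puts $p_M$ in the local form $(y_1^2,y_2,\dots,y_n)$.

For critical points $w'$ near $w$, the annihilating covector $\eta'$ can be taken near $\eta$. Then the kernel of $Q_{\eta'}$ is still a line, spanned by $w'$. Choose $w'$ so that $p_M(w')$ is a general point of a component of $\Delta$. By Lemma 3.8, every critical point in the same fibre lies in the kernel of $Q_{\eta'}$, and hence equals $\pm w'$. A small loop around $\Delta$ there gives the required transposition. ∎

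**Lemma 6.2.** *For every admissible $M$ of size $n\ge2$, the group $G_M$ is the symmetric group on $2^{n-1}$ letters.*

*Proof.* We use induction on $n$. For $n=2$, transitivity is enough. For $n\ge3$, let $x$ and $y$ be two leaves of a spanning tree of the graph of $M$. Each has a neighbour outside $\{x,y\}$.

The preimage of $\{\mu_x=\mu_y=0\}$ is a union of four subspaces. They are obtained by imposing either $w_x=0$ or $(Mw)_x=0$, and likewise at $y$. Each is parametrized by the other $n-2$ coordinates. If those coordinates are positive, the choice $(Mw)_x=0$ gives $w_x>0$, and similarly at $y$. So the four subspaces are distinct.

On each subspace, $p_M$ is the quadratic map of a positive definite matrix of size $n-2$. A general point $\mu^0$ of $\{\mu_x=\mu_y=0\}$ therefore has $4\cdot2^{n-2}$ distinct preimages, and is a regular value. Let $\Omega$ be the set of pairs over $\mu^0$. Let $\Omega_x$ and $\Omega_y$ be the subsets on which $(Mw)_x=0$ and $(Mw)_y=0$, respectively. Each is half of $\Omega$, and their intersection is a quarter.

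The subspace $W=\{(Mw)_x=0\}$ is mapped onto the hyperplane $\{\mu_x=0\}$. On $W$ the map is $p_{M'}$, where $M'_{ab}=M_{ab}-M_{ax}M_{xb}/M_{xx}$ for $a,b\ne x$. This Schur complement is admissible. The regular values of $p_M$ in the hyperplane form a nonempty Zariski open set. By induction, loops in this set preserve $\Omega_x$ and induce all of its permutations.

Take a positive pair for $M'$ and extend both vectors to elements of $W$. The new coordinates are positive, and the result is a positive pair $(w,\xi)$ for $M$. Both $p_M$ and its restriction to $W$ are two-to-one near $w$. So over nearby regular values in the hyperplane, both preimages near $w$ lie in $W$. Applying Lemma 6.1 to $M$ and moving to $\mu^0$ inside the hyperplane, we find that $G_M$ contains a transposition of two elements of $\Omega_x$. By conjugation it contains all such transpositions. The same holds for $\Omega_y$.

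The subgroup generated by all transpositions in $G_M$ is normal, so its orbits have equal size. One orbit contains $\Omega_x\cup\Omega_y$, which is three quarters of $\Omega$. The subgroup is therefore transitive, and is the full symmetric group. ∎

*Proof of Theorem 3.5.* By Lemma 6.2 and (3.2), some $w_x$ has $\operatorname{alt}(w_x)\ge2^{n-1}$. With (6.1) and (6.4), this gives $d\ge2^{n-1}$.

Conversely, each $w_x^2$ takes the same value at $\pm w$, so it has degree at most $2^{n-1}$ over $\mathbb C(\mu)$. When $B=S$, formula (6.3) is therefore a closed form of that order. ∎

## 7. On the role of the assumptions

The two-way requirement in Condition 2.1 cannot be relaxed even for a single transition. Take the four-cycle of Section 4.4 with $q(1,2)=0$ and the other seven rates equal to $1$. This process is irreducible and not reversible. Formula (4.5) still applies, with $a_1=0$ and $a_3=b_1=b_3=1$. The equation for the minimizer becomes
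$$t^3(t+1)=\alpha(t^2-\beta)^2,\qquad\alpha=\mu_3/\mu_1,\quad\beta=\mu_4/\mu_2.$$
This is a quartic, so $I$ can be written in radicals. The fifth root has disappeared because $b_1=b_3$, which is a coincidence among the rates. Theorem 3.3 says that when all transitions are two-way, detailed balance is the only coincidence that produces a formula. We have not classified the solvable processes with one-way transitions.

Connectedness is likewise needed in Theorem 3.4. Suppose that $S$ is a disjoint union of closed intervals $E_1,\dots,E_n$, and that $k$ is constant on each $E_i\times E_l$. The proof of Lemma 5.1 then gives
$$\Phi(\theta\lambda)=F\Big(\int_{E_1}\theta^{1/2}d\lambda,\dots,\int_{E_n}\theta^{1/2}d\lambda\Big),$$
which is an integral formula. In this situation Theorem 3.3 takes over: the outer function $F$ has a closed form only if the process is reversible.

Theorem 3.5 says nothing about graphs, such as complete graphs, that have no connected induced bipartite subgraph on four vertices. We leave these open.

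Finally, none of the theorems concerns numerical evaluation, since (1.1) and (2.2) are convex problems in $\log u$. Limits, infinite series and inverses of general functions are deliberately excluded from Definition 3.1. If they were admitted, the variational problem would itself supply a formula.

## Appendix

### A.1. Proof of Lemma 3.6

The argument follows [12]. Let $G$ be the Galois group of $f$. Let $\Delta$ be a hypersurface outside which the conjugates of $f$ are finite and distinct. By Zariski's theorem [5, Chapter 4], the map $\pi_1(\ell\setminus\Delta)\to\pi_1(\mathbb C^n\setminus\Delta)$ is onto for a general line $\ell$.

Choose such a line through a general point of the ball in Definition 3.1. At that point the finitely many functions used in the tower are holomorphic, and their denominators and leading coefficients do not vanish. Restricting to $\ell$ gives a tower of the same kind in one variable, and $f|_\ell$ has monodromy group $G$.

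There is a countable set $E\supset\ell\cap\Delta$ such that every $t_i$ continues meromorphically along every path in $\ell\setminus E$. This follows by induction on $i$. The functions from which $t_i$ is built have countably many branches, by the Poincaré–Volterra theorem. Add to $E$ their poles and, in case (c), the zeros of the discriminant of the minimal polynomial of $t_i$.

Take a base point in the ball and outside $E$, and let $\Gamma_0=\pi_1(\ell\setminus E)$. Polygonal loops can be perturbed to avoid a countable set, so $\Gamma_0$ maps onto $G$. Let $\Gamma_i$ be the normal subgroup that fixes every branch of $t_1,\dots,t_i$, and let $G_i$ be its image in $G$. Then $G_0=G$ and $G_r$ is trivial.

In case (a), $\Gamma_{i-1}$ changes each branch of $t_i$ by an additive constant, so $\Gamma_{i-1}/\Gamma_i$ is abelian. In case (b), this quotient is trivial. In case (c), it embeds in a product of copies of $S_d$. A finitely generated group has only finitely many homomorphisms to $S_d$. So the finite group $G_{i-1}/G_i$ is then a quotient of a subgroup of a finite such product.

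In every case $\operatorname{alt}(G_{i-1}/G_i)\le d$, and (3.1) finishes the proof. ∎

### A.2. Proof of Lemma 3.7

(a) Let $N$ be the Galois closure of $\mathbb C(x,f_1,\dots,f_l)$. Differentiating the minimal polynomials shows that $N$ contains the derivatives of the $f_i$. So $g^j\in N$ for some $j$. Adjoining the $j$th roots of all conjugates of $g^j$ gives an abelian extension of $N$ that contains $g$ and is Galois over $\mathbb C(x)$. Now use (3.1) and (3.2).

(b) Adding unused variables does not change a Galois group, so we may assume that the exponent matrix is square and invertible. By symmetry it is enough to prove $\operatorname{alt}(f\circ x)\le\operatorname{alt}(f)$.

For some $j$, the field $L=\mathbb C(y_1^{1/j},\dots,y_n^{1/j})$ contains $\mathbb C(x)$, and $L$ is abelian over $\mathbb C(y)$. The splitting field over $L$ of the minimal polynomial of $f$ has as its group a subgroup of the group of $f$. Its conjugates over $\mathbb C(y)$ have isomorphic groups over $L$. Their compositum is Galois over $\mathbb C(y)$ and contains $f\circ x$, so (3.1) gives the claim.

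(c) Let $P(x,\varepsilon,Y)$ be an irreducible polynomial that vanishes at $Y=f$. It is not divisible by $\varepsilon-a$, so $P(x,a,Y)$ is a nonzero polynomial. By continuity it vanishes at $Y=g$.

Extend the $(\varepsilon-a)$-adic valuation to the splitting field of $P$. By Gauss's lemma, $P$ is a product of linear factors with coefficients in the valuation ring. Hence $P(x,a,Y)$ splits over the residue field. That field is Galois over $\mathbb C(x)$, and its group is a quotient of the decomposition group. So the Galois group of $g$ is a quotient of a subgroup of the Galois group of $f$. ∎
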